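\documentclass[letterpaper, 12pt]{amsart}

\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\bond}{\mathrm{Bo}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\V}{\mathbf{V}}
\newcommand{\W}{\mathbf{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\n}{\mathbf{\hat{n}}}

\begin{document}
\title{A Short Proof of the Variational Principle \\ for Sloshing with Surface Tension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{fluid sloshing, surface tension, variational principle, quadratic forms}
\subjclass[2010]{49R05, 76M30, 76B45}

\begin{abstract}
We revisit a theorem of Tan, Hohenegger, and Osting on the linear sloshing of an ideal fluid with surface tension. It states that the total energy attains its minimum among velocity potentials and surface heights with zero mean and unit inner product on the free surface, and that the minimizer is a sloshing mode whose frequency is the minimum value. We give a short proof based on the parallelogram law for one nonnegative quadratic form. The only analytic inputs are Rellich's theorem and the trace inequality on the fluid domain. The proof does not use weak convergence, a Poincar\'e inequality, Lagrange multipliers, or operator theory. It also gives the higher modes.
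\end{abstract}

\maketitle

\section{Introduction}
A liquid that partly fills a tank can oscillate freely at certain natural frequencies. Forcing near one of them may produce large loads on the walls, so these frequencies matter in the design of ships, road tankers, and spacecraft \cite{Faltinsen, Ibrahim}. In a small tank, or in low gravity, surface tension supplies a significant part of the restoring force. The ratio of gravitational to capillary forces is the Bond number, $\bond\in(0,\infty)$.

Explicit solutions are rare, which makes variational principles a basic tool. In this paper, we simplify the proof of the principle found by Tan, Hohenegger, and Osting \cite{THO}.

\subsection{Sloshing problem with surface tension.}
Let the fluid at rest fill a bounded, connected Lipschitz domain $\D\subset\R^3$. Its free surface $\F$ is a nonempty, relatively open part of $\partial\D$ contained in $\{z=0\}$, which we regard as an open subset of $\R^2$. The wetted wall is $\B=\partial\D\setminus\overline{\F}$. A small oscillation with frequency $\omega$ is described by a velocity potential $\Phi$ and a surface height $\xi$ such that
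\begin{subequations}\label{eq:slosh}
\begin{alignat}{2}
\Delta\Phi &=0 && \qquad\text{in }\D, \\
\partial_{\n}\Phi &= 0 && \qquad\text{on }\B, \\
\Phi_z &= \omega\xi && \qquad\text{on }\F, \\
\xi - \frac{1}{\bond}\Delta_\F\xi &= \omega\Phi && \qquad\text{on }\F, \\
\partial_{\n}\xi &=0 && \qquad\text{on }\partial\F.
\end{alignat}
\end{subequations}
Here $\partial_{\n}$ is the outward normal derivative, and the subscript $\F$ marks differentiation in $(x,y)$. The derivation in \cite{THO} also assumes that $\D$ is simply connected and that the wall is vertical at the contact line. We will not need either assumption.

All functions are real-valued. A nonzero pair $(\Phi,\xi)$ in $\V=H^1(\D)\times H^1(\F)$ is a \emph{weak eigenfunction} of \eqref{eq:slosh} with eigenvalue $\omega$ if
\begin{subequations}\label{eq:weak}
\begin{alignat}{2}
\int_\D\nabla\Phi\cdot\nabla f\, dV &= \omega\int_\F \xi f\, dA && \qquad\text{for all } f\in H^1(\D), \\
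\int_\F\Big(\xi g+\frac{1}{\bond}\nabla_\F\xi\cdot\nabla_\F g\Big)\, dA &= \omega\int_\F\Phi g\, dA && \qquad\text{for all } g\in H^1(\F).
\end{alignat}
\end{subequations}
Functions in $H^1(\D)$ are evaluated on $\F$ through their traces.

\subsection{Previous work.}
Without surface tension, \eqref{eq:slosh} becomes a mixed Steklov-Neumann problem for $\Phi$ alone, whose Rayleigh principle is classical \cite{Moiseev, Troesch}. With surface tension, Kopachevsky and Krein \cite{KK} eliminate the potential by means of the Neumann-to-Dirichlet operator, so that each trial function comes with a boundary value problem. The principle of \cite{THO} lets $\Phi$ and $\xi$ vary subject only to integral constraints. It is proved there by the direct method and Lagrange multipliers, and the same scheme is used for a pinned contact line in \cite{THO2}. Its counterpart for matrices is Thouless' minimization principle for the linear response eigenvalue problem; see \cite{BaiLi}.

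\subsection{Main results.}
In the notation of \cite{THO}, let
\[ \HH=\left\{(\Phi,\xi)\in\V\colon \int_\F\Phi\, dA=\int_\F\xi\, dA=0\right\}, \]
and write the kinetic and potential energies as
\[ D[\Phi]=\frac12\int_\D|\nabla\Phi|^2\, dV, \qquad S[\xi]=\frac12\int_\F\Big(\xi^2+\frac{1}{\bond}|\nabla_\F\xi|^2\Big)\, dA. \]

\begin{theorem}[{\cite[Theorem 1.1]{THO}}]\label{thm:main}
The infimum
\begin{equation}\label{eq:min}
\omega_1=\inf\Big\{D[\Phi]+S[\xi]\colon (\Phi,\xi)\in\HH,\ \ \langle\Phi,\xi\rangle_{L^2(\F)}=1\Big\}
\end{equation}
is positive and is attained. Every minimizer $(\Phi_1,\xi_1)$ is a weak eigenfunction of \eqref{eq:slosh} with eigenvalue $\omega_1=D[\Phi_1]+S[\xi_1]$.
\end{theorem}

Our contribution is the proof. The quadratic form $D[\Phi]+S[\xi]-\omega_1\langle\Phi,\xi\rangle_{L^2(\F)}$ is nonnegative on $\HH$ by the definition of $\omega_1$, and we draw both halves of the theorem from this fact. It forces a minimizing sequence, rescaled to unit norm, to be Cauchy as soon as the potentials converge in $L^2(\D)$. It also forces every zero of the form to solve \eqref{eq:weak}. In Theorem \ref{thm:high}, the same argument gives the characterization of the higher modes in \cite[Theorem 4.3]{THO}.

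The devices that we combine are classical. Showing that a minimizing sequence is Cauchy by a quadratic inequality is the method of Courant and Hilbert \cite[Chapter VII]{CH}. Normalizing in the full Sobolev norm is borrowed from the usual compactness proof of Poincar\'e's inequality, and is close to Hestenes' treatment of Legendre forms \cite{Hestenes}. For symmetric matrices, subtracting the infimum to obtain a nonnegative form is a familiar step; see, for example, \cite{Geck}.

\subsection{Outline.}
Section \ref{sec:prelim} states the two textbook facts that we use and fixes notation. Section \ref{sec:proof} contains the proof of Theorem \ref{thm:main}, its extension to higher modes, and a comparison with the earlier arguments. Section \ref{sec:disc} is a brief discussion.

\section{Preliminary results}\label{sec:prelim}

\subsection{Two facts about $H^1(\D)$.}
The following hold on every bounded Lipschitz domain.
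\begin{enumerate}
\item \emph{Rellich's theorem} \cite[Theorem 6.3]{AF}. Every bounded sequence in $H^1(\D)$ has a subsequence that converges in $L^2(\D)$.
\item \emph{The trace inequality} \cite[Theorem 1.6.6]{BS}. There is a constant $C_\D$ such that
\begin{equation}\label{eq:trace}
\|\Phi\|_{L^2(\partial\D)}^2\le C_\D\|\Phi\|_{L^2(\D)}\|\Phi\|_{H^1(\D)}\qquad\text{for all }\Phi\in H^1(\D).
\end{equation}
\end{enumerate}
We need \eqref{eq:trace} only with $\F$ in place of $\partial\D$. For a vertical wall, where $\F\times(-h,0)\subset\D$ for some $h>0$, this is just the fundamental theorem of calculus:
\[ h\int_\F\Phi^2\, dA=\int_{\F\times(-h,0)}\partial_z\big((z+h)\Phi^2\big)\, dV\le\|\Phi\|_{L^2(\D)}^2+2h\|\Phi\|_{L^2(\D)}\|\Phi_z\|_{L^2(\D)}. \]

\subsection{Quadratic forms.}
For $u=(\Phi,\xi)\in\V$, set
\[ E(u)=D[\Phi]+S[\xi],\qquad G(u)=\int_\F\Phi\xi\, dA,\qquad \|u\|^2=E(u)+\|\Phi\|_{L^2(\D)}^2. \]
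We use the same letter for a quadratic form and its symmetric bilinear form. For instance, $G(u,w)=\frac12\int_\F(\xi f+\Phi g)\, dA$ if $w=(f,g)$. The weak formulation \eqref{eq:weak} then reads
\begin{equation}\label{eq:weak2}
E(u,w)=\omega\, G(u,w)\qquad\text{for all } w\in\V.
\end{equation}

The norm $\|\cdot\|$ is the usual norm of $\V$ with positive weights on its four terms. By \eqref{eq:trace} the trace is continuous, so $E$ and $G$ are continuous and $\HH$ is closed, hence complete. The Cauchy-Schwarz inequality and \eqref{eq:trace} give a constant $C>0$ such that
\begin{equation}\label{eq:G}
|G(u)|\le\|\Phi\|_{L^2(\F)}\|\xi\|_{L^2(\F)}\le C\|\Phi\|_{L^2(\D)}^{1/2}\|u\|^{3/2}\le C\|u\|^2.
\end{equation}
Finally, if $E(u)=0$, then $\xi=0$ and $\Phi$ is constant, because $\D$ is connected. For $u\in\HH$ this constant is zero. Thus
\begin{equation}\label{eq:pos}
E(u)>0\qquad\text{for all } u\in\HH\setminus\{0\}.
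\end{equation}

\section{Proof of Theorem \ref{thm:main} and a Rayleigh-Ritz generalization}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: a nonnegative form.}
Let $\psi=x-\bar x$, where $\bar x$ is the mean of $x$ over $\F$. The pair $(\psi,\psi)\in\HH$ has $G>0$, so a multiple of it is admissible in \eqref{eq:min}, and $0\le\omega_1<\infty$. Put
\[ Q=E-\omega_1G. \]
Then $Q(u)\ge0$ for all $u\in\HH$. This is clear if $G(u)\le0$, and otherwise it holds because $u/\sqrt{G(u)}$ is admissible. By the parallelogram law,
\begin{equation}\label{eq:par}
Q(u-w)=2Q(u)+2Q(w)-Q(u+w)\le 2Q(u)+2Q(w)\qquad\text{for all } u,w\in\HH.
\end{equation}

\emph{Step 2: existence.}
Let $(v_n)$ be a minimizing sequence, so that $G(v_n)=1$ and $Q(v_n)\to0$. By \eqref{eq:G}, $\|v_n\|^2\ge1/C$. Hence the unit vectors $u_n=v_n/\|v_n\|$ also satisfy $Q(u_n)\to0$. Write $u_n=(f_n,g_n)$. By Rellich's theorem, we may pass to a subsequence along which $\delta_{nk}=\|f_n-f_k\|_{L^2(\D)}\to0$ as $n,k\to\infty$. Using \eqref{eq:par}, \eqref{eq:G}, and $\|u_n-u_k\|^{3/2}\le2^{3/2}<3$, we find
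\begin{align*}
\|u_n-u_k\|^2&=Q(u_n-u_k)+\omega_1G(u_n-u_k)+\delta_{nk}^2\\
&\le2Q(u_n)+2Q(u_k)+3C\omega_1\delta_{nk}^{1/2}+\delta_{nk}^2\longrightarrow0.
\end{align*}
So $(u_n)$ converges to some $u\in\HH$ with $\|u\|=1$ and $Q(u)=0$. By \eqref{eq:pos}, $\omega_1G(u)=E(u)>0$. Therefore $\omega_1>0$ and $G(u)>0$, and $u/\sqrt{G(u)}$ is a minimizer.

\emph{Step 3: the equations.}
Let $u_*=(\Phi_1,\xi_1)$ be any minimizer, so that $Q(u_*)=0$. If $w\in\HH$, then
\[ 0\le Q(u_*+tw)=2t\,Q(u_*,w)+t^2Q(w)\qquad\text{for all } t\in\R, \]
and hence $Q(u_*,w)=0$. If $w=(a,b)$ is a pair of constants, then
\[ 2Q(u_*,w)=(b-\omega_1a)\int_\F\xi_1\, dA-\omega_1b\int_\F\Phi_1\, dA=0. \]
Every element of $\V$ is the sum of an element of $\HH$ and a pair of constants. Thus $Q(u_*,w)=0$ for all $w\in\V$, which is \eqref{eq:weak2} with $\omega=\omega_1$.
\end{proof}

The standard trial function argument, as in \cite{THO2}, shows that $\omega_1$ is the fundamental frequency.

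\begin{corollary}\label{cor:least}
Every weak eigenfunction with nonzero eigenvalue lies in $\HH$, and $\omega_1$ is the smallest positive eigenvalue of \eqref{eq:slosh}.
\end{corollary}
\begin{proof}
Let $u$ be a weak eigenfunction with eigenvalue $\omega\neq0$. Taking $f=1$ and then $g=1$ in \eqref{eq:weak} shows that $u\in\HH$. Taking $w=u$ in \eqref{eq:weak2} gives $\omega G(u)=E(u)>0$. If $\omega>0$, then $G(u)>0$, and $0\le Q(u)=(\omega-\omega_1)G(u)$ yields $\omega\ge\omega_1$.
\end{proof}

For the higher modes, only finitely many more test functions have to be checked.

\begin{theorem}[{\cite[Theorem 4.3]{THO}}]\label{thm:high}
Let $m>1$, and let $(\Phi_j,\xi_j)$, $1\le j<m$, be weak eigenfunctions of \eqref{eq:slosh} with eigenvalues $\omega_j\neq0$. Set
\[ \HH_m=\Big\{(\Phi,\xi)\in\HH\colon\langle\Phi,\xi_j\rangle_{L^2(\F)}=\langle\xi,\Phi_j\rangle_{L^2(\F)}=0\ \text{ for } 1\le j<m\Big\}. \]
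Then $\omega_m=\inf\{E(u)\colon u\in\HH_m,\ G(u)=1\}$ is positive and is attained. Every minimizer is a weak eigenfunction of \eqref{eq:slosh} with eigenvalue $\omega_m$.
\end{theorem}
\begin{proof}
The requirement $(\psi,\psi)\in\HH_m$ amounts to $2m-1$ homogeneous linear conditions on $\psi$. It is therefore met by some nonzero polynomial $\psi(x)$ of degree less than $2m$, and this pair has $G>0$. Since $\HH_m$ is a closed subspace of $\HH$, Steps 1 and 2 apply to $\HH_m$ and $Q=E-\omega_mG$. They show that $\omega_m$ is positive and attained. As in Step 3, every minimizer $u_*$ satisfies $Q(u_*,w)=0$ when $w\in\HH_m$ and when $w$ is a pair of constants.

Let $\W$ be the span of the pairs $(\Phi_j,0)$ and $(0,\xi_j)$, $1\le j<m$. By Corollary \ref{cor:least}, $\W\subset\HH$. For any $v=(f,g)\in\V$, \eqref{eq:weak} gives
\[ 2E\big(v,(\Phi_j,0)\big)=\omega_j\langle f,\xi_j\rangle_{L^2(\F)},\qquad 2E\big(v,(0,\xi_j)\big)=\omega_j\langle g,\Phi_j\rangle_{L^2(\F)}. \]
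By \eqref{eq:pos}, $E$ is an inner product on $\HH$, and these identities say that $\HH_m$ is the orthogonal complement of $\W$. As $\W$ is finite-dimensional, $\HH=\HH_m\oplus\W$. For $w\in\W$ we have $E(u_*,w)=0$ by orthogonality and $G(u_*,w)=0$ by the definition of $\HH_m$. Hence $Q(u_*,w)=0$ for all $w\in\V$.
\end{proof}

\subsection{Comparison to the proof of Tan, Hohenegger, and Osting.}
The proof in \cite{THO} has three parts.
\begin{enumerate}
\item The energy is shown to be coercive, using a Poincar\'e-Wirtinger inequality for functions with zero mean on part of the boundary \cite[Theorem 3.4 and Lemma 3.5]{THO}. In Step 2 the sequence has unit norm by construction, and the qualitative statement \eqref{eq:pos} suffices.
\item A weakly convergent subsequence is extracted. The energy is shown to be weakly lower semicontinuous, and the constraint is shown to be weakly continuous by the compactness of both $H^1(\F)\to L^2(\F)$ and $H^1(\D)\to L^2(\partial\D)$ \cite[Lemmas 3.5 and 3.6]{THO}. All of this is replaced by one use of Rellich's theorem and the displayed estimate in Step 2.
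\item Three Lagrange multipliers are introduced and then evaluated by integrating the Euler-Lagrange equations; the $m$th mode takes $2m+1$ of them. In Step 3 there is nothing to evaluate, since the eigenvalue is built into $Q$.
\end{enumerate}

\subsection{Comparison to the operator approach of Kopachevsky and Krein.}
We follow the account of \cite{KK} given in \cite[Section 4.1]{THO}. For a nonzero $\xi\in H^1(\F)$ with zero mean, let $\varphi_\xi\in H^1(\D)$ be the solution, with zero mean on $\F$, of the Neumann problem $\int_\D\nabla\varphi_\xi\cdot\nabla f\, dV=\int_\F\xi f\, dA$ for all $f\in H^1(\D)$. Operator theory shows that $S[\xi]/D[\varphi_\xi]$ attains a minimum $\mu^2$, with $\mu>0$. Completing the square gives
\[ D[\Phi]+S[\xi]-\mu\langle\Phi,\xi\rangle_{L^2(\F)}=D[\Phi-\mu\varphi_\xi]+\big(S[\xi]-\mu^2D[\varphi_\xi]\big). \]
The right side is nonnegative, and it vanishes when $\xi$ minimizes the quotient and $\Phi=\mu\varphi_\xi$. So one can also see in this way that \eqref{eq:min} is attained, with $\omega_1=\mu$.

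This deduction is short only because the existence of a minimizer is quoted. A complete proof along these lines needs a Poincar\'e inequality, the solution of the Neumann problem, a compactness theorem, and the existence of an extremal eigenvector of a compact self-adjoint operator. The same holds, with the Riesz representation theorem in place of the Neumann problem, if one represents $G$ by a compact operator on $(\HH,E)$. The last of these ingredients alone is proved by an argument of about the length of Section \ref{sec:proof}'s proof of Theorem \ref{thm:main}.

\section{Discussion}\label{sec:disc}
We have derived the variational principle of \cite{THO} from Rellich's theorem, the trace inequality, and the parallelogram law. Compactness was applied only to the velocity potential, and the convergence of the surface height followed from the nonnegativity of $Q$. For this reason, no embedding theorem on $\F$ and no separate regularity hypothesis on the contact line are required.

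For the same reason, the argument also covers zero surface tension, where the coercivity constant in \cite[Lemma 3.5]{THO} degenerates. When $\bond=\infty$, drop the terms containing $1/\bond$ and replace $H^1(\F)$ by $L^2(\F)$. The proofs of Theorems \ref{thm:main} and \ref{thm:high} are unchanged. The second equation of \eqref{eq:weak} becomes $\xi=\omega\Phi$ on $\F$, and the first is then the weak form of the mixed Steklov-Neumann problem with eigenvalue $\omega^2$.

\end{document}
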